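\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\R{\mathbb R}
\def\a{{\bf a}}
\def\e{\varepsilon}
\def\HH{\mathcal H}
\def\MM{\mathcal M}
\def\KK{\mathcal K}
\def\EE{\mathcal E}
\def\dist{\operatorname{dist}}

\title{Multiplicity of layered solutions for Allen-Cahn systems without non degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We consider the system $-\Delta u+\nabla W(u)=0$, $u:\R^n\to\R^N$, where $W$ is a double well potential invariant under an orthogonal involution which fixes the wells $\a_\pm$. We assume only that no minimal heteroclinic connection is fixed by the involution. For $n=3$ and every $j\ge2$ we find a solution with dihedral symmetry which tends to $\a_\pm$ as $x\to\pm\infty$, uniformly in the other variables, and approaches minimal connections in $2j$ alternating sectors. Alessio and Montecchiari obtained such solutions for $N=2$, assuming also a second symmetry exchanging the wells, and finiteness and non degeneracy of the minimal connections. For every $n\ge3$ we also find infinitely many layered solutions depending on all the variables.

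\medskip
\noindent{\scriptsize{\bf Mathematics Subject Classification:} 35J47, 35J50, 35B08, 35B40, 34C37.}

\section{Introduction}

This paper is concerned with entire solutions $u:\R^n\to\R^N$, $n\ge3$, $N\ge2$, of
\begin{equation}\label{eq}
-\Delta u+\nabla W(u)=0 .
\end{equation}
We write the points of $\R^n$ as $(x,Y)\in\R\times\R^d$, $d=n-1$, and assume that $W\in C^2(\R^N,\R)$ satisfies
\begin{description}
\item[$(W_1)$] $W\ge0$ has exactly two zeros $\a_\pm$, and $\nabla^2W(\a_\pm)$ are positive definite;
\item[$(W_2)$] $\nabla W(\xi)\cdot\xi>0$ for $|\xi|>R_0$, for some $R_0>0$;
\item[$(W_3)$] $W\circ\tau=W$ for an orthogonal involution $\tau$ such that $\tau\a_\pm=\a_\pm$.
\end{description}
We denote by $F$ the subspace fixed by $\tau$.

System \eqref{eq} describes the inner structure of an interface between the phases $\a_\pm$. A flat interface corresponds to a \emph{layered solution}, that is, a bounded solution with
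\begin{equation}\label{layer}
\lim_{x\to\pm\infty}u(x,Y)=\a_\pm\quad\text{uniformly for }Y\in\R^d .
\end{equation}

In the scalar case layered solutions depend on $x$ alone. This is the Gibbons conjecture, proved in \cite{BBG,BHM,Fa}. It fails for systems, because the wells may be joined by several minimal connections. Alama, Bronsard and Gui \cite{ABG} found a planar solution joining two of them when $W$ is invariant under a reflection which \emph{exchanges} the wells. That symmetry keeps the interface from drifting in the $x$ direction. Schatzman \cite{Sc} replaced it by the non degeneracy of the connections. Further planar constructions are in \cite{Al,Fu,MS,Sm,BLO}. In \cite{Sm} existence is proved without non degeneracy, but a condition of that kind is used to obtain the uniformity in \eqref{layer}.

The closest earlier result is due to Alessio and Montecchiari \cite{AM}. For $n=3$, $N=2$ and each $j\ge2$, they found a layered solution with dihedral symmetry which converges to a minimal connection and to its mirror image along $2j$ alternating directions. Besides $(W_1)$--$(W_3)$ and condition $(*)$ below, they assume that $W$ is $C^3$ and invariant also under the reflection exchanging the wells, that the minimal connections are finitely many, and that all of them are non degenerate. Solutions equivariant under general reflection groups are constructed in \cite{BFS}, where the group permutes the wells. Here it fixes the wells and permutes the connections.

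\medskip
To state our results, fix a smooth $z_0:\R\to[\a_-,\a_+]$ with $z_0(x)=\a_\pm$ for $\pm x\ge1$. On $\HH_1=z_0+H^1(\R)^N$, with the $H^1$ distance, consider
\[
\varphi_1(q)=\int_\R\tfrac12|\dot q|^2+W(q)\,dx,\qquad m_1=\inf_{\HH_1}\varphi_1,\qquad \MM_1=\{q\in\HH_1\,|\,\varphi_1(q)=m_1\}.
\]
The elements of $\MM_1$ are the minimal connections. One of them, $q$, is \emph{non degenerate} if $\dot q$ spans the kernel of $-\partial_x^2+\nabla^2W(q)$ in $H^2(\R)^N$. We denote by $\MM$ the set of minimal connections centred at the origin, in the sense of \eqref{centre} below. It is a compact, $\tau$-invariant copy of $\MM_1$ modulo translations. Our only assumption on it is
\begin{itemize}
\item[$(*)$] no $q\in\MM_1$ takes all its values in $F$.
\end{itemize}
For $N=2$ this is the single inequality $m_1<\int_{[\a_-,\a_+]}\sqrt{2W}\,ds$. Finally, we set $e(u)=\frac12|\nabla u|^2+W(u)$ and define the renormalized energy by
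\[
\e_u(Y)=\int_\R e(u)(x,Y)\,dx-m_1,\qquad E(u,U)=\int_U\e_u(Y)\,dY\quad(U\subset\R^d).
\]

\begin{Theorem}\label{T:main}
Let $n=3$ and assume $(W_1)$, $(W_2)$, $(W_3)$ and $(*)$. For every $j\ge2$ there are a connected component $\KK$ of $\MM$ and a solution $v_j\in C^2(\R^3,\R^N)$ of \eqref{eq}--\eqref{layer}, with exponential convergence in \eqref{layer}, such that $\check v_j(x,\rho,\theta)=v_j(x,\rho\sin\theta,\rho\cos\theta)$ has the following properties.
\begin{itemize}
\item[$(i)$] $\check v_j(x,\rho,-\theta)=\check v_j(x,\rho,\theta+\frac\pi j)=\tau\check v_j(x,\rho,\theta)$. In particular $\check v_j$ has period $\frac{2\pi}j$ in $\theta$.
\item[$(ii)$] For every integer $k$,
\[
\lim_{\rho\to+\infty}\dist\big(\check v_j(\cdot,\rho,\theta),\tau^k\KK\big)=0
\]
for $\theta=(k+\frac12)\frac\pi j$, and also for almost every $\theta\in(k\frac\pi j,(k+1)\frac\pi j)$.
\item[$(iii)$] $E(v_j,B_r(0))/r\to2jm_2$ as $r\to+\infty$, where $m_2>0$ does not depend on $j$. Hence the solutions $v_j$ are geometrically distinct.
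\item[$(iv)$] If $W$ is real analytic, or if all minimal connections are non degenerate, then the convergence in $(ii)$ holds uniformly in the sector $k\frac\pi j<\theta<(k+1)\frac\pi j$ as the distance from its boundary tends to $+\infty$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{C:main}
Under the assumptions of Theorem \ref{T:main}, suppose that $\MM$ is totally disconnected (for instance finite or countable), or that $N=2$ and $W$ is real analytic. Then there is $q\in\MM$, $q\ne\tau q$, such that for every integer $k$
\[
\lim_{\rho\to+\infty}\check v_j\big(x,\rho,(k+\tfrac12)\tfrac\pi j\big)=\tau^kq(x)\quad\text{uniformly for }x\in\R .
\]
\end{Corollary}

Corollary \ref{C:main} contains \cite[Theorem 1.1]{AM}, see Remark \ref{R:AM}. Condition $(*)$ cannot be omitted: for $W(\xi)=\frac14(1-\xi_1^2)^2+\frac12\xi_2^2$, a layered solution has $u_2=0$ by the maximum principle, and is therefore one dimensional.

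The construction also works in higher dimension.

\begin{Theorem}\label{T:n}
Let $n\ge3$ and assume $(W_1)$, $(W_2)$, $(W_3)$ and $(*)$. Let $G$ be a finite reflection group of $\R^{n-1}$ whose mirrors have only the origin in common. Then \eqref{eq}--\eqref{layer} has a solution $v\in C^2(\R^n,\R^N)$, with exponential convergence in \eqref{layer}, such that
\begin{itemize}
\item[$(i)$] $v(x,gY)=\tau v(x,Y)$ for every reflection $g\in G$;
\item[$(ii)$] for every $\delta>0$, the set $\{Y\,|\,\dist(v(\cdot,Y),\MM)\ge\delta\}$ meets each ball of radius $r\ge1$ in a set of measure at most $C_\delta r^{n-2}$;
\item[$(iii)$] no directional derivative of $v$ vanishes identically.
\end{itemize}
As $G$ varies, these solutions include infinitely many geometrically distinct ones.
\end{Theorem}

Some questions remain open. If $\MM$ contains a continuum, we prove convergence to a component of $\MM$, not to a single connection. Outside the cases in Theorem \ref{T:main}$(iv)$ we do not treat every direction. Theorem \ref{T:n} does not identify which component is approached (but see Remark \ref{R:sign}). The symmetry $(W_3)$ is used throughout.

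\medskip
As in \cite{AM}, we minimize a renormalized energy among symmetric maps. We do so on cylinders with bounded cross section, and two arguments allow us to pass to the limit.

The first confines the interface to a slab. We measure its position $h(Y)$ by means of the geodesic distance of the metric $2W|d\xi|^2$, a standard tool in this field \cite{Ba}. Taking the first moment in $x$ of the stress-energy tensor (see \cite{Ali,Gu} for this tensor and its balance laws), we find that $\Delta h$ is, up to exponentially small terms, a \emph{double} divergence of a quantity controlled by $\e_u$. We combine this with a density estimate in the manner of Caffarelli and C\'ordoba \cite{CC,AF}, in an $L^2$ form close to that of \cite{CMN}, and run an iteration of De Giorgi type. This is done in Sections 3 and 4, after the preliminaries of Section 2.

The second argument, in Section 5, is three dimensional. Sliding a minimizer along a mirror gives a monotonicity formula, and shows that the energy is finite on every strip along a bisector. This replaces the exponential estimates which \cite{AM} derives from non degeneracy.

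\begin{Remark}\label{R:const}
By $(W_2)$, the projection onto the ball $\{|\xi|\le R_0\}$ lowers the energy of any map which leaves that ball, and it commutes with $\tau$. So minimizers take values in the ball, and we tacitly restrict to such maps. On the ball, $(W_1)$ gives $W(\xi)\le C|\xi-\a_\pm|^2$, and also $|\xi-\a_\pm|^2\le CW(\xi)$ when $\xi$ stays at a fixed distance from $\a_\mp$. Constants never depend on the size $R$ of the cylinders, nor on the centres and radii of the balls considered.
\end{Remark}

\section{One dimensional solutions}

In this section we define the centre of a transition and collect the properties of $\MM$. We have $m_1>0$, and we set
\[
\chi(\xi)=\min\Big\{1,\ \frac1{m_1}\inf_\gamma\int\sqrt{2W(\gamma)}\,|\dot\gamma|\Big\},
\]
where $\gamma$ ranges over the Lipschitz curves from $\a_-$ to $\xi$. A curve from $\a_-$ to $\a_+$, parametrized by $|\dot\gamma|=\sqrt{2W(\gamma)+\delta}$ and extended by constants, has action at most $\int\sqrt{2W(\gamma)+\delta}\,|\dot\gamma|$. Letting $\delta\to0$ gives $\chi(\a_+)=1$. Moreover $\chi(\a_-)=0$, $\chi\circ\tau=\chi$, and $\chi$ is locally Lipschitz. For every bounded $H^1_{loc}$ map $u$ and every directional derivative $\partial$,
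\begin{equation}\label{cal}
m_1|\partial(\chi(u))|\le\sqrt{2W(u)}\,|\partial u|\le\tfrac12|\partial u|^2+W(u)\quad\text{a.e.}
\end{equation}
By Remark \ref{R:const}, for $|\xi|\le R_0$,
\begin{equation}\label{chi}
\begin{aligned}
\chi(\xi)&\le C|\xi-\a_-|^2\le C'\big(W(\xi)+\chi(\xi)^2\big),\\
1-\chi(\xi)&\le C|\xi-\a_+|^2\le C'\big(W(\xi)+(1-\chi(\xi))^2\big).
\end{aligned}
\end{equation}
For $q\in\HH_1$ and $c\in\R$ we define
\begin{equation}\label{centre}
h(q)=\int_\R{\bf 1}_{x>0}-\chi(q)\,dx,\qquad D_c(q)=\int_\R|{\bf 1}_{x>c}-\chi(q)|\,dx,
\end{equation}
and $\MM=\{q\in\MM_1\,|\,h(q)=0\}$. The \emph{centre} $h$ is continuous, and $h(q(\cdot-c))=h(q)+c$. Let $\a^c$ be the step function equal to $\a_\pm$ for $\pm(x-c)>0$. Then
\begin{equation}\label{D}
\begin{gathered}
|h(q)-c|\le D_c(q),\qquad D_{c'}(q)\le D_c(q)+|c-c'|,\\
\|q-\a^c\|_{L^2}^2\le C\big(\varphi_1(q)+D_c(q)\big).
\end{gathered}
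\end{equation}
In particular $D_{h(q)}(q)\le2D_c(q)$ for every $c$.

\begin{Lemma}\label{L:one}
If $\varphi_1(q)<\frac32m_1$, then $D_{h(q)}(q)\le C$.
\end{Lemma}
\begin{proof}
Choose $c$ with $\chi(q(c))=\frac12$. By \eqref{cal} the total variation of $\chi(q)$ is less than $\frac32$. Hence $\chi(q)>\frac14$ on $(c,+\infty)$ and $\chi(q)<\frac34$ on $(-\infty,c)$. It follows that $|q-\a^c|^2\le CW(q)$ on $\R$, so $D_c(q)\le C$ by \eqref{chi}.
\end{proof}

\begin{Lemma}\label{L:comp}
If $\varphi_1(q_k)\to m_1$ and $h(q_k)=0$, then a subsequence converges in $\HH_1$ to an element of $\MM$. In particular $\MM$ is nonempty and compact.
\end{Lemma}
\begin{proof}
By Lemma \ref{L:one} and \eqref{D}, $q_k-z_0$ is bounded in $H^1$. A weak limit $q$ of a subsequence is minimal by semicontinuity, and both terms of $\varphi_1$ converge separately. Thus $\dot q_k\to\dot q$ in $L^2$ and $W(q_k)\to W(q)$ in $L^1$. The points $c$ of the preceding proof are bounded by \eqref{D}, so $|q_k-\a^0|^2\le CW(q_k)$ outside a fixed interval. Hence $q_k-q\to0$ in $L^2$.
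\end{proof}

\begin{Lemma}\label{L:an}
If $N=2$ and $W$ is real analytic, then $\MM$ is finite.
\end{Lemma}
\begin{proof}
For $\ddot q=\nabla W(q)$, the local unstable manifold of $(\a_-,0)$ and the local stable manifold of $(\a_+,0)$ are analytic graphs over the $q$ plane. For small $\delta$, the condition $|q-\a_-|=\delta$ cuts out of the first an analytic circle $S$, which meets each of its nonconstant orbits once. Let $q_s$ be the solution with initial datum $s\in S$, and $Z=\{s\,|\,q_s\in\MM_1\}$.

Suppose that distinct points $s_k\in Z$ converge to $s$. By Lemma \ref{L:comp} and the equation, a subsequence of the centred translates of $q_{s_k}$ converges uniformly on $\R$, with first derivatives. The times at which they first reach distance $\delta$ from $\a_-$ are then bounded. So $s\in Z$, and for a fixed large $T$ the points $(q_{s_k}(T),\dot q_{s_k}(T))$ lie in the local stable manifold for large $k$. This condition is analytic in the initial datum, hence it holds for all $s'$ near $s$. The corresponding $q_{s'}$ form a $C^1$ curve of critical points of $\varphi_1$, so they are all minimal.

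The accumulation points of $Z$ thus form an open and closed subset of $S$. If $\MM$ were infinite, we would get $Z=S$. But $S$ contains a point of $F\times F$, whose orbit stays in $F\times F$. This contradicts $(*)$.
\end{proof}

\begin{Remark}\label{R:AM}
In \cite{AM}, $W$ is even in $\xi_1$ and in $\xi_2$, $\a_\pm=(\pm1,0)$, and the hypotheses concern the minimal connections with $q_1$ odd and $q_2$ even. Every $q\in\MM_1$ is a translate of one of these. Indeed, reflecting either half of $q$ about a zero of $q_1$ gives two maps of total action $2m_1$. Both are minimal, so they coincide with $q$ by uniqueness for the Cauchy problem. Hence the hypotheses of \cite{AM} imply $(*)$, with $\tau\xi=(\xi_1,-\xi_2)$, and the finiteness of $\MM$.
\end{Remark}

\section{Minimal solutions on cylinders}

Fix a finite reflection group $G$ of $\R^d$ and a homomorphism $g\mapsto\tau_g\in\{I,\tau\}$. A map is \emph{equivariant} if $u(x,gY)=\tau_gu(x,Y)$. Fix also a bounded, open, convex, $G$-invariant set $\Omega\supset B_1(0)$. We set $\Omega_R=R\Omega$ and
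\[
\HH(R)=\{u\in z_0+H^1(\R\times\Omega_R)^N\,|\,u\text{ is equivariant}\}.
\]
For $u\in\HH(R)$ we have $\e_u(Y)=\frac12\|\nabla_Yu(\cdot,Y)\|_{L^2}^2+\varphi_1(u(\cdot,Y))-m_1\ge0$. We write
\begin{gather*}
h(Y)=h(u(\cdot,Y)),\qquad f_c(Y)=1+\e_u(Y)+D_c(u(\cdot,Y)),\\
A_c(Y,r)=\frac1{|B_r|}\int_{B_r(Y)}f_c,\qquad A(Y,r)=\min_{c\in\R}A_c(Y,r).
\end{gather*}
The function $f_c$ is $G$-invariant. By \eqref{D}, \eqref{cal} and the Cauchy--Schwarz inequality,
\begin{gather}
\int_\R|\nabla u|^2+|u-\a^c|^2\,dx\le Cf_c(Y),\label{fc}\\
|\nabla h(Y)|\le\int_\R|\nabla_Y\chi(u)|\,dx\le C\big(\e_u(Y)^{1/2}+\e_u(Y)\big).\label{gradh}
\end{gather}

We need an equivariant comparison map. Let $\Sigma$ be the union of the mirrors of $G$, $\mathcal C$ a chamber, and $q\in\MM$. For $Y\in g\overline{\mathcal C}$ put
\[
w(x,Y)=\tfrac12(q+\tau q)(x)+\tfrac12\min\{1,\dist(Y,\Sigma)\}\,\tau_g(q-\tau q)(x).
\]
Then $\int_\R|\nabla w|^2+|w-\a^0|^2dx\le C$, and $\e_w=0$ at distance more than $1$ from $\Sigma$. Hence
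\begin{equation}\label{w}
E(w,B_r(Y))\le Cr^{d-1}\quad\text{for all }Y\in\R^d,\ r\ge1 .
\end{equation}

\begin{Lemma}\label{L:exist}
For large $R$, $E(\cdot,\Omega_R)$ has a minimizer $u_R$ in $\HH(R)$. It is a classical solution of \eqref{eq} in $\R\times\Omega_R$, and $\int_{\Omega_R}f_c\le CR^{d+1/2}$ for some $c$.
\end{Lemma}
\begin{proof}
Let $u\in\HH(R)$ satisfy $E(u,\Omega_R)\le E(w,\Omega_R)\le CR^{d-1}$. The mean of $\e_u$ is at most $C/R$. Apply the $L^1$ Poincar\'e inequality to $\chi(u(x,\cdot))$, integrate in $x$ and use \eqref{gradh}. This gives
\[
\frac1{|\Omega_R|^2}\int_{\Omega_R}\int_{\Omega_R}\|\chi(u(\cdot,Y))-\chi(u(\cdot,Y'))\|_{L^1}\,dY\,dY'\le CR^{1/2}.
\]
For large $R$ we have $\e_u<m_1/2$ on at least half of $\Omega_R$. Choose $Y'$ in that set for which the mean in $Y$ is at most $CR^{1/2}$, and take $c=h(Y')$. Lemma \ref{L:one} gives $\int_{\Omega_R}f_c\le CR^{d+1/2}$.

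By \eqref{fc}, a minimizing sequence is therefore bounded in $z_0+H^1$ after translations in $x$, and a weak limit is a minimizer. The first variation at an equivariant map does not change if the test function $\psi$ is replaced by its equivariant average $|G|^{-1}\sum_g\tau_g\psi(x,gY)$. So $u_R$ is a bounded weak solution, hence a classical one.
\end{proof}

In the rest of the section $u=u_R$. The next two lemmas use its minimality.

\begin{Lemma}\label{L:energy}
If $\rho\ge2$ and $B_{2\rho}(Y_0)\subset\Omega_R$, then $E(u,B_\rho(Y_0))\le C\rho^{d-1}A(Y_0,2\rho)$.
\end{Lemma}
\begin{proof}
Write $B_r=B_r(Y_0)$ and let $c$ realize $A=A(Y_0,2\rho)$. Choose $r\in[\rho,2\rho-1]$ with $\int_{B_{r+1}\setminus B_r}f_c\le C\rho^{d-1}A$. Let $\beta(Y)=(1-\dist(Y,GB_r))_+$ and
\[
\tilde u=(1-\beta)u+\beta\,w(x-c,Y)\in\HH(R).
\]
By \eqref{fc} and Remark \ref{R:const}, $\e_{\tilde u}\le Cf_c$ on $GB_{r+1}\setminus GB_r$. This set is contained in $G(B_{r+1}\setminus B_r)$. Minimality and \eqref{w} give
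\[
E(u,B_\rho)\le E(\tilde u,GB_{r+1})\le Cr^{d-1}+C|G|\int_{B_{r+1}\setminus B_r}f_c\le C\rho^{d-1}A.\qedhere
\]
\end{proof}

\begin{Lemma}\label{L:tail}
There are $C_1,\gamma>0$ such that, if $B_{2\rho}(Y_0)\subset\Omega_R$ and
$C_1\big(\rho^dA_c(Y_0,2\rho)\big)^{1/n}\le t\le\rho$, then
\[
\int_{B_\rho(Y_0)}\int_{|x-c|>t}|\nabla u|^2+|u-\a^c|^2\,dx\,dY\le e^{-\gamma t}.
\]
\end{Lemma}
\begin{proof}
Since $A_c\ge1$, the hypothesis forces $t\ge C_1^n$, so $t$ is large if $C_1$ is. We take $c=0$ and treat $x>t$, the other side being analogous. For integers $0\le k\le t$ set
\[
Q_k=(t-k,+\infty)\times B_{\rho+k}(Y_0),\qquad \Phi_k=\int_{Q_k}|\nabla u|^2+|u-\a_+|^2 .
\]
By \eqref{fc}, $\Phi_k^{1/n}\le Ct/C_1$. For $k+1\le t$ let $\Delta_k=\Phi_{k+1}-\Phi_k$.

Compare $u$ with $u+\beta(\a_+-u)\in\HH(R)$, where $\beta=(1-\dist(\cdot,GQ_k))_+$ and $G$ acts on $Y$. The competitor equals $\a_+$ on $GQ_k$ and $u$ outside $GQ_{k+1}$. In between, its energy density is at most $C(|\nabla u|^2+|u-\a_+|^2)$. Therefore
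\[
\int_{Q_{k+1}}e(u)\le C\Delta_k .
\]
Next apply the Sobolev inequality of $W^{1,1}(\R^n)$ to $(1-\dist(\cdot,Q_k))_+(1-\chi(u))$. By \eqref{cal} and \eqref{chi},
\[
\Big(\int_{Q_k}(1-\chi(u))^{n/d}\Big)^{d/n}\le C\int_{Q_{k+1}}e(u)+C\int_{Q_{k+1}\setminus Q_k}(1-\chi(u))\le C\Delta_k .
\]
As $n/d\le2$, \eqref{chi} now gives $\Phi_k\le C(\Delta_k+\Delta_k^{n/d})$. Hence, for some $b>0$,
\[
\Phi_{k+1}\ge\Phi_k+b\min\{\Phi_k,\Phi_k^{1-1/n}\}.
\]
Once $\Phi_k\ge1$, the number $\Phi_k^{1/n}$ increases by a fixed positive amount at each step. If $C_1$ is large, the bound $\Phi_{\lfloor t\rfloor}^{1/n}\le Ct/C_1$ thus implies $\Phi_{\lfloor t/2\rfloor}<1$. Then $\Phi_0\le(1+b)^{-\lfloor t/2\rfloor}$, and the lemma follows.
\end{proof}

We now show that $h$ almost has the mean value property. Fix a radial $\eta\in C_0^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. Set $\eta_s=s^{-d}\eta(\cdot/s)$ and $h_s=h*\eta_s$. By \eqref{D}, for every $c$,
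\begin{equation}\label{moll}
|h_s(Y)-c|+s|\nabla h_s(Y)|\le CA_c(Y,s).
\end{equation}

\begin{Lemma}\label{L:mean}
Let $\alpha=\frac1{8n}$. There is $\rho_0$ such that, if $\rho\ge\rho_0$, $B_{8\rho}(Y_0)\subset\Omega_R$ and $A:=A(Y_0,8\rho)\le(8\rho)^{3/4}$, then
\begin{itemize}
\item[$(i)$] $|h_\rho(Y_0)-h_{2\rho}(Y_0)|\le C\rho^{-\alpha}A$;
\item[$(ii)$] $A(Y_0,\vartheta\rho)\le C+C(\vartheta+\vartheta^{-d}\rho^{-\alpha}\log\rho)A$ for every $\vartheta\in[\frac2\rho,\frac12]$.
\end{itemize}
\end{Lemma}
\begin{proof}
Translating $u$, we assume that $A=A_0(Y_0,8\rho)$. Write $B_r=B_r(Y_0)$ and set
\[
t=\rho^{1-\alpha},\qquad\Theta(Y)=\int_{|x|>t}|\nabla u|^2+|u-\a^0|^2\,dx,\qquad P=t\e_u+\rho^2\Theta .
\]
We have $((4\rho)^dA)^{1/n}\le C\rho^{1-2\alpha}$. So for large $\rho$ Lemmas \ref{L:energy} and \ref{L:tail} apply on $B_{4\rho}$, and give
\begin{equation}\label{P}
\int_{B_{4\rho}}P\le C\rho^{d-\alpha}A .
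\end{equation}

Let the index $0$ refer to $x$, and the indices $i,k\in\{1,\dots,d\}$ to $Y$; repeated indices are summed. The tensor $T=e(u)I-(\partial_au\cdot\partial_bu)_{a,b}$ is symmetric and, by \eqref{eq}, divergence free. Hence, in the sense of distributions,
\begin{equation}\label{stress}
\partial_i\partial_kT_{ik}=-\partial_x\partial_iT_{i0}=\partial_x^2T_{00}.
\end{equation}
Put $\mu=e(u)-m_1\partial_x\chi(u)$. By \eqref{cal}, $\mu\ge\frac12|\nabla_Yu|^2$, and $\int_\R\mu\,dx=\e_u$. Thus
\[
T_{ik}=m_1\partial_x\chi(u)\,\delta_{ik}+T'_{ik},\qquad|T'_{ik}|\le3\mu .
\]
Take $\phi\in C_0^\infty(\R)$ with $\phi(x)=x$ on $[-t,t]$, $|\phi|\le2t$ and $|\phi'|+|\phi''|\le C$. Integrating by parts and using \eqref{chi},
\[
\int_\R\phi\,\partial_x\chi(u)\,dx=\int_\R\phi'\,({\bf 1}_{x>0}-\chi(u))\,dx=h+O(\Theta).
\]
Also $|\int\phi\,T'_{ik}\,dx|\le6t\e_u$ and $|\int\phi''T_{00}\,dx|\le C\Theta$. Multiplying \eqref{stress} by $\phi$ and integrating in $x$, we obtain
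\begin{equation}\label{key}
\Delta h=\partial_i\partial_kS_{ik}+S_0,\qquad|S_{ik}|+\rho^2|S_0|\le CP .
\end{equation}

The function $\eta-\eta_2$ is radial and has mean zero, so it equals $\Delta\zeta$ for some $\zeta\in C_0^\infty(\R^d)$ supported in $\{|Y|<2\}$. Then $\eta_s-\eta_{2s}=\Delta(s^{2-d}\zeta(\cdot/s))$, and \eqref{key} yields
\begin{equation}\label{step}
|h_s(Y)-h_{2s}(Y)|\le Cs^{-d}\int_{B_{2s}(Y)}P\qquad(1\le s\le\rho,\ Y\in B_\rho).
\end{equation}
With $s=\rho$ and \eqref{P} this proves $(i)$.

For $(ii)$ let $c'=h_\rho(Y_0)$ and choose $s_0=2^{-l}\rho\in[1,2)$, with $l$ an integer. By \eqref{D},
\[
f_{c'}\le\big[1+\e_u+D_{h(Y)}(u(\cdot,Y))\big]+|h-h_{s_0}|+|h_{s_0}-h_\rho|+|h_\rho-c'|.
\]
We bound the means of these four terms on $B_{\vartheta\rho}$.

Where $\e_u<m_1/2$, Lemma \ref{L:one} gives $D_h\le C$. Elsewhere $D_h\le2D_0\le4t+C\Theta\le CP$. So the first term has mean at most $C+C\vartheta^{-d}\rho^{-\alpha}A$. The same bound holds for the second, because \eqref{gradh} gives
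\[
\int_{B_{\vartheta\rho}}|h-h_{s_0}|\le C\int_{B_{\vartheta\rho+2}}(1+\e_u).
\]
Integrating \eqref{step} over $B_\rho$ and summing over $s=s_0,2s_0,\dots,\rho/2$, we bound the mean of the third by $C\vartheta^{-d}\rho^{-\alpha}A\log\rho$. By \eqref{moll}, $|\nabla h_\rho|\le CA/\rho$ on $B_\rho$, so the fourth is at most $C\vartheta A$.
\end{proof}

Iterating Lemma \ref{L:mean}, we obtain estimates independent of $R$.

\begin{Proposition}\label{P:conf}
For large $R$, let $L$ be the largest power of $2$ not exceeding $R^{1/3}/8$, and translate $u_R$ in $x$ so that $h_L(0)=0$. There are constants $C$ and $s_*$ such that, for $|Y|\le L$,
\[
A_0(Y,r)\le C\quad(1\le r\le L),\qquad|h_s(Y)|\le C\Big(s^{-\alpha}+\frac{|Y|}L\Big)
\]
for every power $s$ of $2$ in $[s_*,L]$.
\end{Proposition}
\begin{proof}
In Lemma \ref{L:mean}$(ii)$ fix first $\vartheta$ small and then take $\rho$ large. With $\lambda=\vartheta/8$, we find constants $K$ and $r_*$ such that
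\[
A(Y,\lambda r)\le K+\tfrac12\lambda^{3/4}A(Y,r)
\]
whenever $r\ge r_*$, $B_r(Y)\subset\Omega_R$ and $A(Y,r)\le r^{3/4}$. Enlarge $r_*$ so that $(\lambda r_*)^{3/4}\ge2K$. The inequality then also gives $A(Y,\lambda r)\le(\lambda r)^{3/4}$, so it can be iterated.

Let $|Y|\le R/2$ and $r_k=\lambda^kR/2$. Lemma \ref{L:exist} gives $A(Y,r_0)\le CR^{1/2}\le r_0^{3/4}$. Hence, up to and including the first $k$ with $r_k<r_*$,
\[
A(Y,r_k)\le2K+\lambda^{3k/4}A(Y,r_0)\le2K+Cr_k^{3/4}R^{-1/4}.
\]
It follows that
\begin{equation}\label{bmo}
A(Y,r)\le C\quad\text{for }|Y|\le R/2,\ 1\le r\le R^{1/3}.
\end{equation}
Lemma \ref{L:mean}$(i)$ now gives $|h_s(Y)-h_{2s}(Y)|\le Cs^{-\alpha}$ for $s_*\le s\le L$, where $s_*$ is a fixed large power of $2$. By \eqref{moll} and \eqref{bmo}, $|h_L(Y)|\le C|Y|/L$. Summing over the powers of $2$, we obtain the bound on $h_s$.

Finally, for such $s$ and $|Y|\le L$, let $c$ realize $A(Y,s)$. By \eqref{moll}, $|c|\le|h_s(Y)|+C\le C$. Thus $A_0(Y,s)\le A(Y,s)+|c|\le C$. The other radii follow by inclusion.
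\end{proof}

\section{Entire solutions}

We keep the setting of Section 3, normalize $u_R$ as in Proposition \ref{P:conf}, and let $R\to+\infty$.

\begin{Proposition}\label{P:limit}
Along a sequence $R\to+\infty$, $u_R$ converges in $C^2_{loc}$ to an equivariant solution $v$ of \eqref{eq} on $\R^n$, and $E(u_R,U)\to E(v,U)$ for every bounded measurable $U$. Moreover, for some $\gamma'>0$,
\begin{gather}
|v-\a^0|+|\nabla v|\le Ce^{-\gamma'|x|},\label{exp}\\
E(v,B_r(Y))\le Cr^{d-1}\quad\text{for all }Y\in\R^d,\ r\ge1,\label{growth}
\end{gather}
and the centre $h$ of $v$ satisfies $\sup_{\R^d}|h_s|\le Cs^{-\alpha}$ for every power $s\ge s_*$ of $2$.
\end{Proposition}
\begin{proof}
Since $|u_R|\le R_0$, interior Schauder estimates give the convergence in $C^2_{loc}$. By Proposition \ref{P:conf}, Lemma \ref{L:tail} applies with $c=0$ and $\rho=t$ whenever $|Y|\le L$ and $t_*\le t\le L/2$, for a fixed $t_*$. Thus
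\[
\int_{B_t(Y)}\int_{|x|>t}|\nabla u_R|^2+|u_R-\a^0|^2\le e^{-\gamma t}.
\]
The same holds for $v$, for all $Y$ and $t\ge t_*$. Since $|\Delta v|\le C|v-\a_\pm|$, local elliptic estimates give \eqref{exp}.

These tail bounds also show that $u_R-v\to0$ in $H^1(\R\times B)$ for every ball $B$. So the energies converge, and the centres converge in $L^1_{loc}$. The remaining claims follow from Lemma \ref{L:energy} and Proposition \ref{P:conf}.
\end{proof}

By \eqref{exp} and Schauder estimates, $Y\mapsto v(\cdot,Y)\in\HH_1$ is continuous and has relatively compact range.

\begin{Lemma}\label{L:close}
For every $\delta>0$ there is $r\ge1$ such that $E(v,B_r(Y))\le1/r$ implies $\dist(v(\cdot,Y),\MM)<\delta$.
\end{Lemma}
\begin{proof}
Suppose that $E(v,B_k(Y_k))\le1/k$. A subsequence of $v(x,Y_k+Y)$ converges in $C^2_{loc}$, with the uniform bound \eqref{exp}. The limit has zero renormalized energy, so it is independent of $Y$ and equals some $q\in\MM_1$. The bound on $h_s$ passes to the limit and gives $|h(q)|\le Cs^{-\alpha}$ for arbitrarily large $s$. Hence $q\in\MM$, and $v(\cdot,Y_k)\to q$ in $\HH_1$. The lemma follows by contradiction.
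\end{proof}

We call a hyperplane $H\subset\R^d$ \emph{nodal} if $v(\R\times H)\subset F$. The mirror of a reflection $g$ with $\tau_g=\tau$ is nodal.

\begin{Lemma}\label{L:nodal}
There is $b>0$ such that $\e_v\ge b$ within distance $b$ of every nodal hyperplane. The nodal hyperplanes are finitely many.
\end{Lemma}
\begin{proof}
If the first claim failed, a sequence of slices $v(\cdot,Y_k)$ would converge to a minimal connection with values in $F$, contrary to $(*)$. Consequently, $l$ distinct nodal hyperplanes give $\liminf_{r\to\infty}r^{1-d}E(v,B_r(0))\ge b'l$, with $b'>0$ independent of $l$. By \eqref{growth}, $l$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:n}]
Take $\Omega=B_1(0)$, with $\tau_g=I$ if $\det g=1$ and $\tau_g=\tau$ otherwise. Proposition \ref{P:limit} gives a layered solution satisfying $(i)$.

Given $\delta$, choose $r$ as in Lemma \ref{L:close}. By Fubini's theorem and \eqref{growth}, the integral of $Y\mapsto E(v,B_r(Y))$ over a ball of radius $\rho\ge1$ is at most $C_\delta\rho^{d-1}$. Chebyshev's inequality gives $(ii)$.

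Suppose that $v$ is constant in some direction. By \eqref{layer} this direction lies in $\{0\}\times\R^d$, and by assumption it is transversal to some mirror. All the translates of that mirror are then nodal, contrary to Lemma \ref{L:nodal}. This proves $(iii)$.

A rigid motion carrying one layered solution to another preserves the direction of the $x$ axis, hence the number of nodal hyperplanes. This number is finite, and at least the number of mirrors of $G$. The products of a dihedral group with $d-2$ coordinate reflections have arbitrarily many mirrors, which proves the last claim.
\end{proof}

\begin{Remark}\label{R:sign}
Suppose that $\tau$ changes the sign of the last coordinate only. If $q\in\MM$, replacing $q_N$ by $|q_N|$ gives another minimizer, hence a $C^2$ solution. So a zero of $q_N$ would be a double zero, and would force $q_N\equiv0$. By $(*)$, $q_N$ never vanishes. In Theorem \ref{T:main} we therefore have $\KK\cap\tau\KK=\emptyset$.

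In the proof of Theorem \ref{T:n} we may replace the last component $(u_R)_N$ by $\det(g)|(u_R)_N|$ on $g\mathcal C$. Then $v_N$ has alternating signs on the chambers. In particular, if $\MM=\{q,\tau q\}$ with $q_N>0$, then outside the exceptional set in $(ii)$ the solution is close to $\tau_gq$ on $g\mathcal C$.
\end{Remark}

\section{Three dimensional solutions}

Let $d=2$, $Y=(y,z)=(\rho\sin\theta,\rho\cos\theta)$, $j\ge2$ and $\kappa=\tan\frac\pi{2j}$. Let $G$ be the dihedral group of order $4j$ generated by the reflections $\theta\mapsto-\theta$ and $\theta\mapsto\frac\pi j-\theta$. We send the first to $\tau$ and the second to $I$. This defines a homomorphism, because their product has even order. For $0<r\le+\infty$ set
\[
T_r=\{(y,z)\,|\,0<y<\kappa z,\ z<r\},
\]
and let $\Omega$ be the regular $2j$-gon with fundamental domain $T_1$. By reflection, $u_R$ minimizes $E(\cdot,T_R)$ among all maps in $z_0+H^1(\R\times T_R)^N$ whose trace on $y=0$ lies in $F$. We denote by $v=v_j$ the solution of Proposition \ref{P:limit}.

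We also define the planar level
\[
m_2=\inf\int_\R\Big(\tfrac12\|\partial_yp(\cdot,y)\|^2_{L^2}+\varphi_1(p(\cdot,y))-m_1\Big)dy .
\]
The infimum is over the maps $p(x,y)$ with $p(x,-y)=\tau p(x,y)$ and $p-z_0\in H^1(\R\times(-l,l))^N$ for all $l$. It is finite, as one sees by interpolating between $\tau q$ and $q\in\MM$.

\begin{Lemma}\label{L:slide}
For all $r,t>0$,
\begin{itemize}
\item[$(i)$] $E(v,T_r)\le\frac12m_2r$;
\item[$(ii)$] $\displaystyle\int_{T_\infty}\frac y{z^2}\,\e_v\,dy\,dz\le\tfrac12\kappa m_2$;
\item[$(iii)$] $E\big(v,T_\infty\cap\{y>\kappa(z-t)\}\big)\le m_2t$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $u=u_R$ and $\EE(r)=E(u,T_r)$. Comparison with maps independent of $z$ gives $\EE(R)\le\frac12m_2R$. For almost every $r<R$, the slice $u(\cdot,\cdot,r)-z_0$ is in $H^1$ and $\EE'(r)=\int_0^{\kappa r}\e_u(y,r)\,dy$. For such $r$ and $0<t\le r$, the map
\[
\tilde u(x,y,z)=u(x,y,\min\{z+t,r\})\ \text{ on }T_r,\qquad\tilde u=u\ \text{ on }T_R\setminus T_r,
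\]
is admissible. Its energy on $T_{r-t}$ equals $E(u,T_r\cap\{y<\kappa(z-t)\})$. On $T_r\setminus T_{r-t}$ we have $\e_{\tilde u}(y,z)\le\e_u(y,r)$. By minimality,
\begin{equation}\label{slide}
E\big(u,T_r\cap\{y>\kappa(z-t)\}\big)\le\int_0^{\kappa r}\min\Big\{t,\,r-\frac y\kappa\Big\}\,\e_u(y,r)\,dy .
\end{equation}
With $t=r$ this is the monotonicity formula
\[
\frac d{dr}\,\frac{\EE(r)}r\ge\frac1{\kappa r^2}\int_0^{\kappa r}y\,\e_u(y,r)\,dy .
\]
Integrating it and letting $R\to+\infty$, we obtain $(i)$ and $(ii)$. For $(iii)$, choose $r\in(R/2,R)$ with $\EE'(r)\le m_2$. The right side of \eqref{slide} is then at most $m_2t$, and we let $R\to+\infty$.
\end{proof}

The next lemma is needed only for Theorem \ref{T:main}$(iv)$.

\begin{Lemma}\label{L:loj}
Suppose that $W$ is real analytic or that all minimal connections are non degenerate. There is $\nu\in(0,\frac12)$ such that every $q\in\HH_1$ with $\omega=\varphi_1(q)-m_1$ small enough is joined to $\MM_1$ by a path in $\{\varphi_1\le m_1+\omega\}$ of length at most $C\omega^\nu$.
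\end{Lemma}
\begin{proof}
We claim that, in a uniform neighbourhood of $\MM_1$,
\begin{equation}\label{LS}
(\varphi_1-m_1)^{1-\nu}\le C\|\varphi_1'\| .
\end{equation}
By Lemma \ref{L:comp} and translation invariance, it suffices to check this near each $q_0\in\MM$. The Hessian $\varphi_1''(q_0)$ is Fredholm by $(W_1)$.

If $W$ is analytic, so is $\varphi_1$. Then \eqref{LS} is the {\L}ojasiewicz--Simon inequality \cite{Si,FM}: an analytic function $f$ on a Hilbert space, with Fredholm Hessian at a critical point $q_0$, satisfies $|f-f(q_0)|^{1-\nu}\le C\|f'\|$ near $q_0$, for some $\nu\in(0,\frac12]$. If $q_0$ is non degenerate, write $q=q_0(\cdot-c)+k$ with $k$ orthogonal to $\dot q_0(\cdot-c)$. Then $\varphi_1(q)-m_1\le C\|k\|^2$ and $\|k\|^2\le C\varphi_1'(q)k$, which gives the exponent $\frac12$. In both cases we may decrease $\nu$.

By Lemma \ref{L:comp}, $q$ is close to $\MM_1$ when $\omega$ is small. Along the gradient flow in $\HH_1$ starting from $q$, \eqref{LS} bounds the speed by $-C\frac d{dt}(\varphi_1-m_1)^\nu$. The trajectory therefore has length at most $C\omega^\nu$, remains in the neighbourhood, and converges to a point of $\MM_1$.
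\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The exponential form of \eqref{layer} is \eqref{exp}, and $(i)$ is the equivariance of $v$. By symmetry it is enough to study $0<\theta\le\frac\pi{2j}$. We write $\e^r(Y)=E(v,B_r(Y))$, and note that $\e^r(Y)\le\e^{r+1}(Y')$ if $|Y-Y'|\le1$.

\smallskip
\emph{Proof of $(ii)$.} By Lemma \ref{L:slide}$(iii)$ and the symmetry across the bisector $\theta=\frac\pi{2j}$, the energy is finite on every strip of bounded width along the bisector. So $\e^r\to0$ along it, for every $r$. By Lemma \ref{L:close}, all limit points of $\check v(\cdot,\rho,\frac\pi{2j})$ as $\rho\to+\infty$ lie in $\MM$. This curve is continuous and relatively compact, so its limit set is nonempty and connected. Let $\KK$ be the component of $\MM$ which contains it.

By Lemma \ref{L:slide}$(ii)$ and the same symmetry, $\e_v(Y)/|Y|$ is integrable on every sector $\theta_0<\theta<\frac\pi j-\theta_0$, $\theta_0>0$. By Fubini's theorem,
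\begin{equation}\label{rays}
\int_{\theta_0}^{\pi/2j}\int_1^{+\infty}\e^r(\rho\sin\theta,\rho\cos\theta)\,d\rho\,d\theta<+\infty\quad\text{for all }\theta_0>0,\ r\in\mathbb N .
\end{equation}
For almost every $\theta$ the inner integral is finite for all $r$, so $\e^r\to0$ along that ray for all $r$. As before, the limit set along the ray is a connected subset of $\MM$.

Fix such a $\theta$. Since $\int^{\infty}d\rho/\rho=+\infty$, \eqref{rays} gives radii $\rho_k\to+\infty$ such that the integral of $\e^{k+1}$ with respect to length, over the arc $\{\rho_k\}\times[\theta,\frac\pi{2j}]$, is at most $1/k$. Hence $\e^k\le1/k$ on that arc for large $k$. By Lemma \ref{L:close}, a subsequence of the images of the arcs converges in the Hausdorff distance to a connected subset of $\MM$. This subset meets both limit sets, so the limit set along the ray lies in $\KK$.

\smallskip
\emph{Proof of $(iii)$.} Lemma \ref{L:slide}$(i)$ gives $E(v,B_r(0))\le4jE(v,T_r)\le2jm_2r$. By Lemma \ref{L:nodal}, this implies $m_2>0$. For $0\le y\le\kappa z$ set
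\[
\Gamma_z(y)=\int_0^y\e_v(y',z)\,dy' .
\]
Continue $v(\cdot,\cdot,z)$ beyond $y$, first along a segment to a nearest point of $\MM$ in unit time, and then as a constant. After reflection this is a competitor for $m_2$, and so
\[
\tfrac12m_2\le\Gamma_z(y)+C\dist(v(\cdot,y,z),\MM).
\]
For $\theta$ as in $(ii)$ we obtain $\Gamma_z(z\tan\theta)\ge\frac12m_2-o(1)$ as $z\to+\infty$. Integrating over $z<r\cos\theta$ gives $\liminf E(v,B_r(0))/r\ge2jm_2\cos\theta$, and we let $\theta\to0$. The limit in $(iii)$ is invariant under rigid motions, so the $v_j$ are geometrically distinct.

\smallskip
\emph{Proof of $(iv)$.} Now continue $v(\cdot,\cdot,z)$ along the path of Lemma \ref{L:loj}, at constant speed $\omega^{1/2}$. This costs at most $C\omega^{1/2+\nu}$, and $\omega\le\e_v(y,z)=\Gamma_z'(y)$. Hence
\[
\tfrac12m_2-\Gamma_z(y)\le C\,\Gamma_z'(y)^{1/2+\nu},
\]
an inequality which is trivial when $\Gamma_z'(y)$ is not small. Integrating it, we find
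\begin{equation}\label{decay}
\Gamma_z(y)\ge\tfrac12m_2-C(1+y)^{-\sigma},\qquad\sigma=\frac{1+2\nu}{1-2\nu}>1 .
\end{equation}
Let $\Lambda(z)=\Gamma_z(\kappa z)-\frac12m_2$. Its negative part is integrable by \eqref{decay}, and $\int_0^r\Lambda\le0$ for all $r$ by Lemma \ref{L:slide}$(i)$. So $\Lambda\in L^1(0,+\infty)$.

Let $Y=(y,z)\in\overline{T_\infty}$ with $y>2r$. On each horizontal slice which meets $B_r(Y)\cap T_\infty$, the ball is disjoint from the interval $(0,y-r)$. By \eqref{decay} and the symmetry across the bisector,
\[
\e^r(Y)\le2E(v,B_r(Y)\cap T_\infty)\le2\int_{z-r}^{z+r}|\Lambda|+Cr(y-r)^{-\sigma},
\]
which tends to $0$ as $y\to+\infty$. By Lemma \ref{L:close}, all limit points of $v(\cdot,Y)$ as $y\to+\infty$ in $\overline{T_\infty}$ lie in $\MM$. They form a connected set, because the regions $\overline{T_\infty}\cap\{y>l\}$ are connected. This set meets $\KK$, so it is contained in $\KK$.
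\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
In both cases $\MM$ is totally disconnected, by Lemma \ref{L:an} in the second. So $\KK=\{q\}$, and $q\ne\tau q$ by $(*)$. Convergence in $\HH_1$ implies uniform convergence, and the claim follows from Theorem \ref{T:main}$(ii)$.
\end{proof}

\end{document}
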